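\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{Iwasawa invariants of arbitrary $\Z_p$-extensions and Massey products}
\author{Claude}
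\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the Iwasawa invariants $\lambda$ and $\mu$ of every $\Z_p$-extension of every number field through Massey products modulo powers of $p$. This removes all the hypotheses from a theorem of Qi, treats class groups as well as $S$-class groups, and also gives the Newton polygon of the characteristic polynomial. Arbitrarily high powers of $p$ are necessary. For every odd $p$ we construct a field that has, for each $N$, two $\Z_p$-extensions with different $\lambda$ whose Massey products of all lengths agree modulo $p^N$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Fix a prime $p$, a number field $K$ and a $\Z_p$-extension $K_\infty=\bigcup_l K_l$ of $K$. Write $S$ for the set of primes above $p$, and put
\[
X=\varprojlim \Cl(K_l)[p^\infty],\qquad X_{cs}=\varprojlim \Cl_S(K_l)[p^\infty].
\]
Their Iwasawa invariants are denoted by $\lambda,\mu$ and $\lambda_{cs},\mu_{cs}$. Let $G$ be the Galois group of the maximal extension of $K$ unramified outside $p$ and $\infty$, and let $\chi\colon G\to\Z_p$ be a surjection that cuts out $K_\infty$.

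Results of Gold \cite{Gold} and McCallum--Sharifi \cite{MS} detect the inequality $\lambda\geq2$, for certain imaginary quadratic and cyclotomic fields, by a cup product with $\chi$. Qi \cite[Theorem 1]{Qi} extended both by means of the generalized Bockstein maps $\Psi^{(n)}$ of Lam--Liu--Sharifi--Wake--Wang \cite{LLSWW}, whose values are Massey products $(\chi,\dots,\chi,\alpha)\in H^2(G,\mu_p)$. Qi takes $p$ odd and assumes:
\begin{itemize}
\item[(H1)] every prime in $S$ is totally ramified in $K_\infty$;
\item[(H2)] $H^2(G,\mu_p)\cong\F_p$;
\item[(H3)] $X_{cs}$ is torsion-free.
\end{itemize}
The conclusion is that $\mu_{cs}=0$ exactly when some $\Psi^{(n)}$ is nonzero, and that then
\begin{equation}\label{eq:Qi}
\lambda_{cs}=\min\{n\mid\Psi^{(n)}\neq0\}-\#S+1 .
\end{equation}
Ray and Sujatha \cite[Theorem A]{RS} later proved the criterion for $\mu=0$ without (H2) and (H3), in the generality of fine Selmer groups. Their theorem keeps (H1) and does not evaluate $\lambda$ or a positive $\mu$.

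We obtain formulas for all four invariants with no hypothesis. Condition (H3) turns out to be a real obstacle. Without it, the Massey products modulo $p$, or modulo any fixed power of $p$, do not determine $\lambda$.

Several of our tools come from earlier work. The description of augmentation quotients by Massey products is due to Sharifi \cite{Sh07} and to \cite{LLSWW}, and Sharifi \cite{Sh22} derives from it exact sequences for the augmentation quotients of $X$. Wake and Wang-Erickson \cite{WWE} had the idea of varying the coefficients $\Z/p^m$ to find a Newton polygon, in their case that of the Eisenstein Hecke algebra. Mizusawa \cite{Miz} studies Iwasawa modules through presentations of groups like the group $\G$ below. Lemma \ref{lem:H1} is a profinite form of a mechanism known for mapping tori \cite{Paj}.

\subsection{Strategy and notation}
For a finite abelian $p$-group $A$ put $\len A=\log_p\#A$. Put $\Gamma=\Gal(K_\infty/K)$ and $\Lambda=\Z_p[[\Gamma]]=\Z_p[[x]]$, where $x=\gamma-1$ and $\chi(\gamma)=1$. The symbol $\langle\chi^{(n)},\alpha\rangle$ denotes the set of values of the Massey product $(\chi,\dots,\chi,\alpha)$, with $n$ copies of $\chi$, over all proper defining systems (Definition \ref{def:massey}). We proceed in four steps.

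\begin{enumerate}
\item \textit{The values of Massey products and $X_{cs}$.}

Let $\Psi_m^{(n)}$ be the generalized Bockstein map for the $G$-module $\mu_{p^m}$. Its image in $H^2(G,\mu_{p^m})$ is the union of the sets $\langle\chi^{(n)},\alpha\rangle$. Let $t$ be the number of primes in $S$ that split completely in $K_\infty$, and let $s$ be the number of primes of $K_\infty$ above the other primes in $S$. Let $r$ be the number of real places of $K$ if $p=2$, and $r=0$ otherwise. For $m\geq1$ and $n\geq0$ put
\[
c_{cs}(m,n)=\len\coker\Psi_m^{(n)}-tm-r .
\]

\item \textit{The vanishing of Massey products and $X$.}

Let $\G$ be the Galois group over $K$ of the maximal unramified extension of $K_\infty$. It is a quotient of $G$. Taking Massey products in $H^2(\G,\Z/p^m)$, put
\begin{gather*}
V_m^{(n)}=\{\psi\in H^1(\G,\Z/p^m)\mid 0\in\langle\chi^{(n)},\psi\rangle\},\\
c(m,n)=\len V_m^{(n)}-m .
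\end{gather*}

\item \textit{The two arrays and Iwasawa modules.}

We show that each array has the form $\len(x^nY_m/x^{n+1}Y_m)$, where $Y_m=Y/p^mY$ for a torsion $\Lambda$-module $Y$. In particular both are nonnegative and nonincreasing in $n$.

\item \textit{From an array to the invariants.}

To such an array $c$ we attach $a_0=b_0=0$ and
\[
a_m=\lim_{n\to\infty}c(m,n),\qquad b_m=\sum_{n\geq0}\bigl(c(m,n)-a_m\bigr)\qquad(m\geq1).
\]
We call $m\geq1$ \emph{stable} if $a_m=a_{m-1}$. The numbers $a_m$ give $\mu$, and the differences of the $b_m$ give $\lambda$.
\end{enumerate}

\subsection{Main theorems and consequences}
In the first three theorems $p$, $K$ and $K_\infty$ are arbitrary.

\begin{theorem}\label{thm:cs}
Form $a_m$ and $b_m$ from $c_{cs}$. All large $m$ are stable, and for every stable $m$,
\[
\mu_{cs}=a_m,\qquad \lambda_{cs}=b_m-b_{m-1}-s+1-\dim_{\F_p}(p^{m-1}X_{cs})[p].
\]
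Consequently
\[
\mu_{cs}=\max_m a_m,\qquad \lambda_{cs}=\min_{m\ \mathrm{stable}}(b_m-b_{m-1})-s+1 .
\]
The minimum is attained exactly at those $m$ for which $p^{m-1}$ kills the $\Z_p$-torsion of $X_{cs}$.
\end{theorem}

\begin{remark}
Take $m=1$ and assume (H1), (H2) and $p$ odd. Then $a_1=0$ means that some $\Psi^{(n)}$ is nonzero, and $b_1$ is then the first such $n$. This recovers Qi's theorem. It also shows that, when $\mu_{cs}=0$, formula \eqref{eq:Qi} holds \emph{if and only if} (H3) does.
\end{remark}

\begin{theorem}\label{thm:X}
Form $a_m$ and $b_m$ from $c$. Then
\[
\mu=\max_m a_m,\qquad\lambda=\min_{m\ \mathrm{stable}}(b_m-b_{m-1}).
\]
The minimum is attained exactly at those $m$ for which $p^{m-1}$ kills the $\Z_p$-torsion of $X$.
\end{theorem}

Under (H1), one can also read $\lambda$ from the products in $H^2(G,\mu_{p^m})$; see Theorem \ref{thm:val}. The arrays contain more than $\lambda$ and $\mu$. Normalize the $p$-adic valuation by $v(p)=1$ and $v(0)=\infty$.

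\begin{theorem}\label{thm:newton}
Let $\bigoplus_j\Lambda/p^{\mu_j}$ be the $p$-primary part of the elementary module of $X$, and let $z_1,\dots,z_\lambda$ be the roots of its distinguished characteristic polynomial. Uniformly in $m\geq1$ and $n>\lambda$,
\begin{equation}\label{eq:newton}
\sum_{i<n}c(m,i)=n\sum_j\min(m,\mu_j)+\sum_{i=1}^{\lambda}\min\bigl(m,n\,v(z_i)\bigr)+O(1).
\end{equation}
Hence $c$ determines every $\mu_j$ and the Newton polygon. Likewise $c_{cs}$ determines these invariants of $X_{cs}$, once the decomposition of $S$ in $K_\infty$ is known.
\end{theorem}

For the minus part of a CM field, the products modulo $p$ suffice and all correction terms cancel.

\begin{theorem}\label{thm:CM}
Let $p$ be odd, let $K$ be a CM field, and let $K_\infty$ be its cyclotomic $\Z_p$-extension. Suppose that $K$ is Galois with group $\Delta$ over a totally real field $k$, and that $K\cap k_\cyc=k$. Let $e\in\Z_p[\Delta]$ be an idempotent on which complex conjugation acts by $-1$. Then $\mu(eX)=0$ if and only if the following sum is finite, and in that case
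\[
\lambda(eX)=\sum_{n\geq0}\dim_{\F_p}e\coker\Psi_1^{(n)} .
\]
\end{theorem}

\begin{remark}
One may always take $k=K^+$ and $eX=X^-$. For abelian $K$ the sum is finite by Ferrero--Washington \cite{FW}. So the formula gives $\lambda$ for every imaginary quadratic field, and for every odd eigenspace of $\Q(\mu_p)$. Theorems 2 and 3 of \cite{Qi} concern the special cases in which the relevant part of $H^2(G,\mu_p)$ is one-dimensional.
\end{remark}

One would like a general formula for $\lambda$ that uses only boundedly many powers of $p$, or only products of bounded length. No such formula in terms of the arrays exists, even when the bound may depend on $K$ and $p$.

\begin{theorem}\label{thm:sharp}
Let $p$ be odd and $a\geq0$. There is a cyclic field $K$ of degree $2p$, in which $p$ is inert, with the following properties. Its cyclotomic $\Z_p$-extension, with character $\chi$, has $\mu=0$ and $\lambda=\lambda_{cs}=(p-1)p^a$. For each $N\geq1$ it has another $\Z_p$-extension, totally ramified at $p$ and with character $\chi'$, for which $\mu=\lambda=\lambda_{cs}=0$ and
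\begin{enumerate}
\item $\langle\chi^{(n)},\alpha\rangle=\langle\chi'^{(n)},\alpha\rangle$ for all $m\leq N$, all $n$ and all $\alpha\in H^1(G,\mu_{p^m})$;
\item the arrays $c$ and $c_{cs}$ of $\chi'$ agree with those of $\chi$ whenever $\min(m,n)\leq N$.
\end{enumerate}
\end{theorem}

That $\lambda$ can drop near the cyclotomic extension is known for certain imaginary quadratic fields, by Ozaki \cite{Oz01} and Gold's criterion. Fujii \cite{Fuj} gives related families with nonzero pseudo-null Iwasawa module. Our construction uses neither result.

\subsection{Outline of the paper}
Section \ref{sec:bock} sets up the Bockstein maps and Massey products. Section \ref{sec:size} contains the group cohomology and the module theory. Theorems \ref{thm:cs}--\ref{thm:newton} are proved in Section \ref{sec:NT}, and Theorems \ref{thm:CM} and \ref{thm:sharp} in Section \ref{sec:ex}.

\section{Generalized Bockstein maps and Massey products}\label{sec:bock}

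\subsection{Generalized Bockstein maps}
In Sections \ref{sec:bock} and \ref{sec:size}, $G$ is any profinite group with a surjection $\chi\colon G\to\Z_p$, and $\Gamma=G/\ker\chi$. Let $T$ be a finite $G$-module killed by $p^m$. We let $G$ act on $T[[x]]$ by
\[
g\cdot\sum_i t_ix^i=(1+x)^{\chi(g)}\sum_i (gt_i)x^i ,
\]
and we put $T_n=T[[x]]/x^n$. As in \cite{LLSWW}, the generalized Bockstein map
\[
\Psi^{(n)}\colon H^1(G,T_n)\longrightarrow H^2(G,T)
\]
is the connecting map of
\begin{equation}\label{eq:bock}
0\to T\xrightarrow{\,x^n\,}T_{n+1}\to T_n\to0 .
\end{equation}
In particular $\Psi^{(0)}=0$.

Suppose that $G$ has finite cohomology groups on finite $p$-primary modules, as the arithmetic group $G$ of the introduction does. Put $G_l=\chi^{-1}(p^l\Z_p)$. Shapiro's lemma and \cite[2.7.6]{NSW} give
\begin{equation}\label{eq:shapiro}
H^i(G,T[[x]])=\varprojlim_n H^i(G,T_n)=\varprojlim_l H^i(G_l,T),
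\end{equation}
the last limit being taken along corestriction. Multiplication by $1+x$ on the left corresponds to the action of $\gamma^{-1}$ on the right. Replacing $\gamma$ by $\gamma^{-1}$ multiplies $x$ by a unit, which changes none of the lengths or valuations considered here. We therefore ignore this involution.

\subsection{Massey products}
For a cochain $f=\sum_j\psi_jx^j\colon G\to T[[x]]$, the coefficient of $x^j$ in $df$ is
\[
d\psi_j+\sum_{i=1}^j\tbinom{\chi}{i}\cup\psi_{j-i},\qquad\text{where }\bigl(\tbinom{\chi}{i}\cup\psi\bigr)(g,h)=\tbinom{\chi(g)}{i}\,g\psi(h).
\]

\begin{definition}[\cite{Sh07,LLSWW,Qi}]\label{def:massey}
Let $n\geq1$ and $\alpha\in H^1(G,T)$. A \emph{proper defining system} of length $n$ for $\alpha$ is a cocycle $f=\sum_{j<n}\psi_jx^j\colon G\to T_n$ with $[\psi_0]=\alpha$. Its \emph{value} is
\[
\Bigl[\sum_{i=1}^n\tbinom{\chi}{i}\cup\psi_{n-i}\Bigr]=\Psi^{(n)}([f])\in H^2(G,T).
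\]
The set of all these values, possibly empty, is $\langle\chi^{(n)},\alpha\rangle$. We put $\langle\chi^{(0)},\alpha\rangle=\{0\}$.
\end{definition}

The value is the $(n+1)$-fold Massey product $(\chi,\dots,\chi,\alpha)$ for the unipotent matrix with $\binom{\chi}{i}$ on the $i$th superdiagonal of its upper left block and the $\psi_j$ in its last column. A system has value $0$ exactly when it extends by one more term. Hence
\begin{equation}\label{eq:lift}
0\in\langle\chi^{(n)},\alpha\rangle\iff\langle\chi^{(n+1)},\alpha\rangle\neq\emptyset\iff\alpha\text{ lifts to }H^1(G,T_{n+1}).
\end{equation}

\begin{lemma}\label{lem:near}
Suppose that $\Psi^{(n_0)}$ is surjective for some $n_0\geq1$. If $\chi'\colon G\to\Z_p$ satisfies $\chi'\equiv\chi\pmod{p^m\,n_0!}$, then $\langle\chi^{(n)},\alpha\rangle=\langle\chi'^{(n)},\alpha\rangle$ for all $n$ and $\alpha$.
\end{lemma}

\begin{proof}
We have $\binom{\chi}{i}\equiv\binom{\chi'}{i}\pmod{p^m}$ for $i\leq n_0$. So the two characters have the same systems of length $n\leq n_0$, with the same values. In particular $\Psi^{(n_0)}$ is surjective for $\chi'$ too.

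Let $n>n_0$. If $f$ is a system of length $n_0$, then $x^{n-n_0}f$ is a system of length $n$ for the zero class, with the same value. Adding such systems to a given one shows that $\langle\chi^{(n)},\alpha\rangle$ is either empty or all of $H^2(G,T)$. By \eqref{eq:lift} and induction, it is nonempty exactly when $0\in\langle\chi^{(n_0)},\alpha\rangle$. The same description holds for $\chi'$.
\end{proof}

\section{Sizes of $H^1$ and $H^2$}\label{sec:size}

The first lemma is \cite[Theorem A]{LLSWW} when $G$ has $p$-cohomological dimension $2$. We need a version that allows real places at $p=2$.

\begin{lemma}\label{lem:H2}
Put $H=H^2(G,T[[x]])$. If $x$ is injective on $H^3(G,T[[x]])$, then $\coker\Psi^{(n)}\cong x^nH/x^{n+1}H$ for all $n\geq0$.
\end{lemma}

\begin{proof}
The sequence $0\to T[[x]]\xrightarrow{x^n}T[[x]]\to T_n\to0$ gives $H^2(G,T_n)=H/x^nH$, compatibly in $n$. By \eqref{eq:bock}, the cokernel of $\Psi^{(n)}$ is the kernel of $H^2(G,T_{n+1})\to H^2(G,T_n)$.
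\end{proof}

\begin{lemma}\label{lem:H1}
Let $Y$ be the maximal abelian pro-$p$ quotient of $\ker\chi$, and assume that it is finitely generated over $\Lambda$. Put $Y_m=Y/p^mY$. Take $T=\Z/p^m$ with trivial action, and let $V^{(n)}=\{\psi\in H^1(G,T)\mid0\in\langle\chi^{(n)},\psi\rangle\}$. Then
\[
H^1(G,T_n)/H^1(\Gamma,T_n)\cong\Hom(Y_m/x^nY_m,T)
\]
and
\[
\len V^{(n)}=m+\len(x^nY_m/x^{n+1}Y_m).
\]
\end{lemma}

\begin{proof}
Since $H^2(\Gamma,T_n)=0$, inflation and restriction give
\[
0\to H^1(\Gamma,T_n)\to H^1(G,T_n)\to\Hom_\Lambda(Y,T_n)\to0 .
\]
Taking the coefficient of $x^{n-1}$ identifies the last group with $\Hom(Y_m/x^nY_m,T)$. The inverse sends $\phi$ to the map $y\mapsto\sum_{i<n}\phi(x^{n-1-i}y)x^i$. This proves the first claim.

For $n\geq1$ we have $H^1(\Gamma,T_n)\cong T_n/xT_n\cong T$, so
\[
\len H^1(G,T_n)=m+\len(Y_m/x^nY_m).
\]
Taking $n=1$ gives the formula for $V^{(0)}$. For $n\geq1$, the sequence $0\to T_n\xrightarrow{x}T_{n+1}\to T\to0$ and \eqref{eq:lift} give an exact sequence
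\[
0\to T\to H^1(G,T_n)\to H^1(G,T_{n+1})\to V^{(n)}\to0 .
\]
Here we used that $x$ maps $H^0(G,T_n)=x^{n-1}T$ onto $H^0(G,T_{n+1})=x^nT$. Now compare lengths.
\end{proof}

\begin{proposition}\label{prop:alg}
Let $Y$ be a finitely generated torsion $\Lambda$-module, and define $\mu_j$ and $z_i$ for $Y$ as in Theorem \ref{thm:newton}. Put $Y_m=Y/p^mY$ and $c(m,n)=\len(x^nY_m/x^{n+1}Y_m)$.
\begin{enumerate}
\item Formula \eqref{eq:newton} holds for $Y$.
\item The array is nonincreasing in $n$. Moreover $a_m=\sum_j\min(m,\mu_j)$, and $b_m$ is the length of the largest finite submodule of $Y_m$.
\item All large $m$ are stable. For stable $m$ we have $a_m=\mu(Y)$ and
\[
b_m-b_{m-1}=\lambda(Y)+\dim_{\F_p}(p^{m-1}Y)[p].
\]
\item The integer $m$ is stable with $b_m-b_{m-1}=\lambda(Y)$ if and only if $p^{m-1}$ kills the $\Z_p$-torsion of $Y$. This holds for all large $m$.
\end{enumerate}
\end{proposition}

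\begin{proof}
(1) The left side of \eqref{eq:newton} is $\len Y/(p^m,x^n)Y$. A map $Y\to E$ with finite cokernel $C$ gives
\[
\len E/(p^m,x^n)E\leq\len Y/(p^m,x^n)Y+\len C .
\]
There are pseudo-isomorphisms in both directions between $Y$ and its elementary module, so we may treat each elementary summand $E$ separately. For $E=\Lambda/p^{\mu_j}$ the length is $n\min(m,\mu_j)$. For $E=\Lambda/x^d$ with $d\leq n$ it is $dm$.

In the remaining case $E$ is $\Z_p$-free of some rank $d$, and all eigenvalues of $x$ on $E$ have the same finite valuation $w$. Over a finite extension of $\Q_p$, each Jordan block of $x$ is $zu$ with $v(z)=w$ and $u$ unipotent. The powers $u^n=\sum_i\binom ni(u-1)^i$, $n\in\Z$, form a bounded set. Hence $p^{-\lfloor nw\rfloor}x^n$ and its inverse are bounded as $n$ varies. So all $d$ elementary divisors of $x^n$ on $E$ have valuation $nw+O(1)$, and the length is $d\min(m,nw)+O(1)$.

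(2) Multiplication by $x$ maps each graded piece onto the next. Let $F_m\subset Y_m$ be the submodule of elements killed by a power of $x$. It is finite and contains every finite submodule. For large $n$ we have $x^nF_m=0$, and therefore $F_m\cap x^nY_m=0$. Since $x$ is injective on $\bar Y_m=Y_m/F_m$, we get
\[
\len(Y_m/x^nY_m)=\len F_m+n\len(\bar Y_m/x\bar Y_m)\qquad(n\gg0).
\]
Thus $b_m=\len F_m$. The value of $a_m$ follows from (1) on letting $n\to\infty$.

(3) By (2), $m$ is stable exactly when all $\mu_j\leq m-1$, that is, when $p^{m-1}Y$ is finitely generated over $\Z_p$. In that case $a_m=\mu(Y)$, and $p^{m-1}Y$ has rank $\lambda(Y)$. The kernel $p^{m-1}Y/p^mY$ of $Y_m\to Y_{m-1}$ is then finite, so $F_m$ is the full preimage of $F_{m-1}$. Therefore
\[
b_m-b_{m-1}=\dim_{\F_p}p^{m-1}Y/p^mY=\lambda(Y)+\dim_{\F_p}(p^{m-1}Y)[p].
\]

(4) The torsion submodule of $p^{m-1}Y$ is $p^{m-1}Y[p^\infty]$. If it vanishes, then all $\mu_j\leq m-1$. Now apply (3), and note that $Y[p^\infty]$ has finite exponent because $Y$ is noetherian.
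\end{proof}

\section{Arithmetic applications}\label{sec:NT}

We return to the notation of the introduction. Let $P$ be the free $\Z_p$-module on the $s$ primes of $K_\infty$ counted there. We have $s\geq1$, because some prime in $S$ ramifies. Let $P_0\cong\Z_p^{s-1}$ be the kernel of the sum map $P\to\Z_p$.

\begin{proposition}\label{prop:Y}
There is an exact sequence of $\Lambda$-modules
\begin{equation}\label{eq:Y}
0\to X_{cs}\to Y\to P_0\to0
\end{equation}
such that $c_{cs}(m,n)=\len(x^nY_m/x^{n+1}Y_m)$ for all $m$ and $n$, where $Y_m=Y/p^mY$.
\end{proposition}

\begin{proof}
Let $S_l$ be the set of primes of $K_l$ above $p$. Let $R_l$ be the set of its real places if $p=2$, and the empty set otherwise. Kummer theory and the local invariants of the Brauer group give an exact sequence \cite[8.3.11]{NSW}
\[
0\to\Cl_S(K_l)/p^m\to H^2(G_l,\mu_{p^m})\to(\Z/p^m)[S_l]\oplus\F_2[R_l]\to\Z/p^m\to0 .
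\]
Corestriction induces the norm on class groups, and it sends each place to the place below it. Real places split completely in $K_\infty$. Put $H_m=H^2(G,\mu_{p^m}[[x]])$ and $B_m=(\Lambda/p^m)^t\oplus(\Lambda/2)^r$. All the groups above are finite, so by \eqref{eq:shapiro} the limit over $l$ is an exact sequence
\[
0\to X_{cs}/p^m\to H_m\to P/p^m\oplus B_m\to\Z/p^m\to0 .
\]
Since $P/p^m$ maps onto $\Z/p^m$, the map $H_m\to B_m$ is surjective. Its kernel $H'_m$ satisfies
\[
0\to X_{cs}/p^m\to H'_m\to P_0/p^m\to0 .
\]
The $p$th power map $\mu_{p^{m+1}}\to\mu_{p^m}$ sends $H'_{m+1}$ to $H'_m$ and induces the natural projections on the outer terms. So $Y=\varprojlim_m H'_m$ satisfies \eqref{eq:Y}. As $P_0$ is torsion-free, the five lemma shows that $Y/p^mY\to H'_m$ is an isomorphism.

For finite $p$-primary $T$ we have $H^3(G,T)=\bigoplus_{w\in R_0}H^3(G_w,T)$, where $G_w$ is a decomposition group \cite[8.6.10]{NSW}. The character $\chi$ vanishes on each $G_w$, so
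\[
H^3(G,\mu_{p^m}[[x]])=\bigoplus_{w\in R_0}H^3(G_w,\mu_{p^m})[[x]] .
\]
This module has no $x$-torsion. Lemma \ref{lem:H2} therefore gives $\coker\Psi_m^{(n)}\cong x^nH_m/x^{n+1}H_m$. Finally, $x$ is injective on $B_m$, whence
\[
\len(H_m/x^nH_m)=\len(Y_m/x^nY_m)+n(tm+r).
\]
Taking differences in $n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cs}]
Apply Proposition \ref{prop:alg} to the module $Y$ of Proposition \ref{prop:Y}. By \eqref{eq:Y}, it is finitely generated and torsion, with $\mu(Y)=\mu_{cs}$ and $\lambda(Y)=\lambda_{cs}+s-1$. It has the same $\Z_p$-torsion as $X_{cs}$, so $(p^{m-1}Y)[p]=(p^{m-1}X_{cs})[p]$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:X} and \ref{thm:newton}]
By class field theory, $X$ is the maximal abelian pro-$p$ quotient of $\ker(\chi\colon\G\to\Z_p)$. Lemma \ref{lem:H1}, applied to $\G$, shows that $c$ is the array of $X$. Proposition \ref{prop:alg} now gives Theorem \ref{thm:X} and formula \eqref{eq:newton}.

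The difference $a_m-a_{m-1}$ counts the $j$ with $\mu_j\geq m$, so the $\mu_j$ are determined. For real $u>0$, formula \eqref{eq:newton} gives
\[
\lim_{n\to\infty}\frac1n\sum_{i<n}c(\lceil un\rceil,i)=\mu+\sum_{i=1}^\lambda\min(u,v(z_i)).
\]
The right derivative of this function of $u$ counts the roots with $v(z_i)>u$. This determines the Newton polygon.

The same argument applied to $c_{cs}$ determines these invariants for $Y$. The modules $Y$ and $X_{cs}$ have the same $\mu_j$. Their characteristic polynomials differ by that of $P_0$, which depends only on the decomposition of $S$.
\end{proof}

\begin{remark}
The array $c$ can be computed on $G$ itself. A character $\psi$ lies in $V_m^{(n)}$ exactly when it has a proper defining system of length $n+1$ on $G$ that vanishes on $I\cap\ker\chi$ for every inertia group $I$ above $p$ or $\infty$.
\end{remark}

\begin{remark}
Suppose that $a_1=0$, for either array. Then $x^{b_1}Y\subset pY$ for the corresponding module, so the $m$th row vanishes for $n\geq mb_1$. Each $b_m$ then involves only finitely many Massey products.

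Also, $\sum_nc(m,n)=\len(X/p^mX)$. If this is less than $m$, then $p^iX=p^{i+1}X$ for some $i<m$, so $X=X/p^mX$ is finite. Thus Greenberg's conjecture for a totally real field is equivalent to the existence of one $m$ with $\sum_nc(m,n)<m$.
\end{remark}

\begin{remark}\label{rem:equiv}
Suppose that $K_\infty$ is Galois over a subfield $k$ of $K$, with group $\Delta\times\Gamma$. Extend $\chi$ by zero on $\Delta$. The sequences \eqref{eq:bock} for $T=\mu_{p^m}$ are then defined over $k$, so the maps $\Psi_m^{(n)}$ and the maps in the proof of Proposition \ref{prop:Y} commute with $\Delta$. We may therefore apply any idempotent $e\in\Z_p[\Delta]$ throughout. This gives Theorem \ref{thm:cs} for $eX_{cs}$, with $\coker\Psi_m^{(n)}$ replaced by $e\coker\Psi_m^{(n)}$, with $tm+r$ replaced by $\len(eB_m/xeB_m)$, and with $s-1$ replaced by $\rank eP_0$.
\end{remark}

We next compare $X$ with $X_{cs}$. The group $H^1(G_l,\mu_{p^m})$ consists of the classes in $K_l^\times/(K_l^\times)^{p^m}$ whose valuations outside $p$ are divisible by $p^m$. Taking valuations at the primes in $S_l$ gives an exact sequence
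\[
H^1(G_l,\mu_{p^m})\xrightarrow{\val}(\Z/p^m)[S_l]\to\Cl(K_l)/p^m\to\Cl_S(K_l)/p^m\to0 .
\]
Indeed, a divisor supported on $S_l$ dies in $\Cl(K_l)/p^m$ exactly when it is principal modulo $p^m$th powers of ideals. These sequences are compatible with norms. If every prime in $S$ ramifies in $K_\infty$, their limit is
\begin{equation}\label{eq:val}
H^1(G,\mu_{p^m}[[x]])\xrightarrow{\val}P/p^m\to X/p^m\to X_{cs}/p^m\to0 .
\end{equation}

\begin{theorem}\label{thm:val}
Assume \textup{(H1)}, and form $a_m,b_m$ from $c_{cs}$. Let $U_m$ be the group of $\alpha\in H^1(G,\mu_{p^m})$ with $0\in\langle\chi^{(n)},\alpha\rangle$ for all $n$. Put $d_0=0$ and $d_m=\len\coker(\val\colon U_m\to(\Z/p^m)[S])$. Then $\mu=\max_ma_m$ and
\[
\lambda=\min_{m\ \mathrm{stable}}(b_m+d_m-b_{m-1}-d_{m-1})-\#S+1 .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:lift}, \eqref{eq:shapiro} and finiteness, $U_m$ is the image of $H^1(G,\mu_{p^m}[[x]])$ in $H^1(G,\mu_{p^m})$. Under (H1) the norm identifies $P$ with $\Z_p[S]$, and the valuation map in \eqref{eq:val} factors through $U_m$. So $X/p^m\to X_{cs}/p^m$ has finite kernel of length $d_m$.

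Write $a_m(\cdot)$ and $b_m(\cdot)$ for the numbers attached to a module in Proposition \ref{prop:alg}. Part (2) of that proposition gives
\[
a_m(X)=a_m(X_{cs})=a_m,\qquad b_m(X)=b_m(X_{cs})+d_m .
\]
For stable $m$, part (3) and Theorem \ref{thm:cs} give
\[
b_m(X_{cs})-b_{m-1}(X_{cs})=b_m-b_{m-1}-\#S+1 .
\]
Now apply parts (3) and (4) to $X$.
\end{proof}

\section{Concrete examples}\label{sec:ex}

In this section $p$ is odd. We use the fact that, for the cyclotomic $\Z_p$-extension of a CM field, $X^-$ has no nonzero finite submodule \cite[Proposition 13.28]{Was}.

\subsection{CM fields}

\begin{proof}[Proof of Theorem \ref{thm:CM}]
Every prime in $S$ ramifies, so $t=r=0$. Also $eP_0=eP$, because complex conjugation acts trivially on $P/P_0$. By Proposition \ref{prop:Y} and Remark \ref{rem:equiv}, the sum in the theorem equals
\begin{equation}\label{eq:sum}
\dim(eY/p)=\dim(eX_{cs}/p)+\dim(eP/p).
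\end{equation}
By \eqref{eq:val}, this is finite exactly when $eX/p$ is finite, that is, when $\mu(eX)=0$. Assume that this holds. Then $eX$ is $\Z_p$-free, so $\lambda(eX)=\dim(eX/p)$. In view of \eqref{eq:val} and \eqref{eq:sum}, it remains to prove that $\val$ vanishes on $eH^1(G,\mu_p[[x]])$.

We first show that this module is finite. There are exact sequences
\[
0\to e(\OO_{K_l,S}^\times/p)\to eH^1(G_l,\mu_p)\to e\Cl_S(K_l)[p]\to0 .
\]
The minus part of the group of $S$-units has rank at most $s$ and cyclic torsion, so the left term has dimension at most $s+1$. For large $l$ the map $X_{cs}\to\Cl_S(K_l)[p^\infty]$ is onto, so the right term has dimension at most $\dim(eX_{cs}/p)$. The middle terms thus have bounded order, and their limit is finite. In particular it is killed by a power of $x$.

The $x^n$-torsion of $H^1(G,\mu_p[[x]])$ is a quotient of $H^0(G,\mu_p[[x]]/x^n)$. This group is zero if $\mu_p\not\subset K$, and then we are done. If $\mu_p\subset K$, it has order $p$ for every $n\geq1$. In that case a norm-compatible system of generators of the groups $\mu_{p^\infty}(K_l)$ spans a submodule of $H^1(G,\mu_p[[x]])$ of order $p$. This submodule must be the whole $x$-power torsion. Roots of unity have valuation zero, which finishes the proof.
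\end{proof}

\subsection{Cyclic fields of degree $2p$}
We now prove Theorem \ref{thm:sharp}. For an algebraic number field $E$, finite or infinite, let $X(E)$ be the Galois group of its maximal unramified abelian pro-$p$ extension.

Choose an imaginary quadratic field $k$ in which $p$ is inert and whose class number is prime to $p$. If $p\equiv3\pmod4$, take $k=\Q(i)$. Otherwise take $k=\Q(\sqrt{-d})$, where $d$ is a quadratic nonresidue modulo $p$ with $0<d<p/2$. The class number formula then gives $h_k\leq|\mathrm{disc}\,k|/2\leq2d<p$. Note that $\mu_p\not\subset k$.

Let $\tilde k$ be the $\Z_p^2$-extension of $k$. It is totally ramified at $p$, since $p\nmid h_k$. Complex conjugation splits its Galois group as $\tilde\Gamma=\Gamma^+\times\Gamma^-$, where $\Gamma^-=\Gal(\tilde k/k_\cyc)$. Let $k_1^-$ be the first layer of the anticyclotomic $\Z_p$-extension.

\begin{lemma}\label{lem:q}
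There is a prime $q$ that splits in $k$ as $\q\bar\q$ and satisfies:
\begin{enumerate}
\item $v(q-1)=a+1$;
\item $p$ is not a $p$th power modulo $q$;
\item $\q$ is inert in $k_1^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k'=k(\mu_{p^{a+1}})$. The fields $k'(\mu_{p^{a+2}})$, $k'(p^{1/p})$ and $k'k_1^-$ are cyclic of degree $p$ over $k'$. For the last two this holds because $k'$ is abelian over $\Q$, while $\Q(p^{1/p})$ and $k_1^-$ are not. An $\F_p$-vector space is not a union of three proper subspaces when $p\geq3$. So some element of the Galois group of the compositum is nontrivial on all three fields. By Chebotarev's theorem, some prime of $k'$ of degree one, unramified over $\Q$, is inert in all three. Take the primes $\q$ and $q$ below it.
\end{proof}

Let $F$ be the subfield of $\Q(\mu_q)$ of degree $p$, and put $K=kF$ and $\tilde K=\tilde kF$. By (2), $p$ is inert in $F$, and hence in $K$. The prime above $p$ is totally ramified in $\tilde K/K$. We identify $\Gal(\tilde K/K)$ with $\tilde\Gamma$, and we let $\sigma$ generate $\Gal(\tilde K/\tilde k)\cong\Z/p$.

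Put $\tilde X=X(\tilde K)$ and $X=X(K_\cyc)$. For every field $E$ between $K$ and $\tilde K$,
\begin{equation}\label{eq:descent}
X(E)=\tilde X_{\Gal(\tilde K/E)} .
\end{equation}
Indeed, the Galois group over $E$ of the field cut out by $\tilde X$ is $\tilde X\rtimes I$, where $I\cong\Gal(\tilde K/E)$ is an inertia group at $p$. Every nontrivial inertia group is conjugate to $I$, and \eqref{eq:descent} follows. The same argument and Nakayama's lemma give
\[
X(\tilde k)=X(k_\cyc)=X(F_\cyc)=0 .
\]
For the last equality we use $p\nmid h_F$, which holds because only one prime ramifies in $F$ \cite[Theorem 10.4]{Was}.

\begin{lemma}\label{lem:cyc}
The module $X$ is $\Z_p$-free of rank $(p-1)p^a$, and $\sigma-1$ is injective on it.
\end{lemma}

\begin{proof}
We have $X^+=X(F_\cyc)=0$, so $X=X^-$. We apply Kida's formula \cite{Kida} to the $p$-extension $K/k$ of CM fields. Since $\mu_p\not\subset k$ and $\mu^-(k)=0$, it says that $\mu^-(K)=0$ and
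\[
\lambda^-(K)=p\lambda^-(k)+\sum_w(e_w-1).
\]
Here $w$ runs over the primes of $F_\cyc$ that do not divide $p$ and split in $K_\cyc$, and $e_w$ is the ramification index over $\Q_\cyc$. We have $\lambda^-(k)=0$. Only the primes above $q$ contribute to the sum. By Lemma \ref{lem:q}(1) there are $p^a$ of them, each with $e_w=p$. As $X^-$ has no nonzero finite submodule, the first claim follows.

The element $1+\sigma+\dots+\sigma^{p-1}$ acts on $X$ through $X(k_\cyc)=0$. So an element of $X$ fixed by $\sigma$ is killed by $p$, and is zero.
\end{proof}

\begin{proposition}\label{prop:trivial}
The group $\Gamma^-$ acts trivially on $\tilde X$. Hence $\tilde X=X$.
\end{proposition}

\begin{proof}
We first show that $\Gamma^-$ acts trivially on $Z=\tilde X/(\sigma-1)\tilde X$. Let $M/\tilde K$ be the unramified extension with group $Z$. It is Galois over $k$. The group $B=\Gal(M/\tilde k)$ is a central extension of a cyclic group, so it is abelian, and it is a $\tilde\Gamma$-module.

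The extension $M/\tilde k$ is ramified only above $q$, with inertia groups of order $p$. These groups generate $B$ topologically, because $X(\tilde k)=0$. So $pB=0$. Let $D\subset B$ be the decomposition group of the unique prime of $\tilde k$ above $p$. It is procyclic and stable under $\tilde\Gamma$, and it maps onto $\langle\sigma\rangle$. Thus $D$ has order $p$, and $Z\cong B/D$ as $\tilde\Gamma$-modules.

Let $J\subset B$ be the closed submodule generated by the inertia groups above $\q$. We claim that $B=D+J$. If not, Nakayama's lemma gives a quotient of $B/(D+J)$ of order $p$ with trivial action. It corresponds to a field $E\supset\tilde k$ such that $\Gal(E/k)$ is a central extension of $\tilde\Gamma$ by $\Z/p$. The prime above $p$ splits in $E/\tilde k$ and is totally ramified in $\tilde k/k$. So a decomposition group at $p$ in $\Gal(E/k)$ is a complement to the central $\Z/p$, and is normal. Its fixed field is a cyclic extension of $k$ of degree $p$, unramified outside $\bar\q$, in which $p\OO_k$ splits. But $p$ divides neither $h_k$ nor $\#\OO_k^\times$, so the $p$-part of the ray class group of $k$ modulo $\bar\q$ is the $p$-part of $\F_q^\times$. By Lemma \ref{lem:q}(2), the ideal $p\OO_k$ generates this group. This contradiction proves the claim.

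The Frobenius element $\phi_\q\in\tilde\Gamma$ fixes every prime of $\tilde k$ above $\q$, so it preserves each of their inertia groups. It lies in a pro-$p$ group and these groups have order $p$, so it acts trivially on them. By the claim, $\phi_\q$ acts trivially on $Z$. The same argument applies to $\phi_{\bar\q}$. Now $\tau=\phi_\q\phi_{\bar\q}^{-1}$ is the square of the $\Gamma^-$-component of $\phi_\q$. By Lemma \ref{lem:q}(3), it generates $\Gamma^-$ topologically. So $\Gamma^-$ acts trivially on $Z$.

Put $W=(\tau-1)\tilde X$. We have just shown that $W\subset(\sigma-1)\tilde X$, and $\tilde X/W=X$ by \eqref{eq:descent}. Write any $w\in W$ as $(\sigma-1)y$. Since $\sigma-1$ is injective on $X$, we get $y\in W$. Thus $W=(\sigma-1)W$. As $W$ is compact and $\sigma-1$ is topologically nilpotent, $W=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\gamma$ generate $\Gamma^+$. Let $\chi,\eta\colon\tilde\Gamma\to\Z_p$ be the coordinates dual to the basis $\gamma,\tau$, so that $\chi$ cuts out $K_\cyc=\bigcup_l K_l$. The prime of $K_l$ above $p$ is extended from the $l$th layer of $\Q_\cyc$, so it is principal. Hence $X_{cs}=X$, and Lemma \ref{lem:cyc} gives the invariants of $\chi$.

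For $j\geq1$ put $\chi'=\chi+p^j\eta$. The corresponding $\Z_p$-extension $K'_\infty$ is totally ramified at $p$ and contains $K_j$. The kernel of $\chi'$ is generated by $\tau\gamma^{-p^j}$. By \eqref{eq:descent} and Proposition \ref{prop:trivial},
\begin{equation}\label{eq:finite}
X(K'_\infty)=X/(\gamma^{p^j}-1)X=\Cl(K_j)[p^\infty].
\end{equation}
This group is finite, so $\chi'$ has $\mu=\lambda=\lambda_{cs}=0$. Since the prime of $K_j$ above $p$ is principal, \eqref{eq:finite} is also the module $X_{cs}$ of $\chi'$.

For both characters $s=1$ and $t=r=0$. So $c$ and $c_{cs}$ both equal the array of $X$ for $\chi$, and both equal the array of \eqref{eq:finite} for $\chi'$. Note that $\chi'(\gamma)=1$, so $x$ has the same meaning in the two cases. The modules $X/p^NX$ and $X/x^{N+1}X$ are finite, the latter because $X/xX=\Cl(K)[p^\infty]$. For large $j$ both are killed by $\gamma^{p^j}-1$. The entry of an array at $(m,n)$ depends only on the module modulo $(p^m,x^{n+1})$, so (2) follows.

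Finally, $X/p^NX$ is killed by some $x^{n_0}$ with $n_0\geq1$. By Proposition \ref{prop:Y}, the map $\Psi_m^{(n_0)}$ for $\chi$ is surjective for all $m\leq N$. Lemma \ref{lem:near} gives (1) once $j\geq N+v(n_0!)$.
\end{proof}

\begin{remark}
Take $p=3$, $k=\Q(i)$, $a=0$ and $\q=(3+2i)$, so that $q=13$. The cubes modulo $13$ are $\pm1$ and $\pm5$, which gives condition (2) of Lemma \ref{lem:q}. Condition (3) follows from $(3+2i)/(3-2i)\equiv-(1-3i)\pmod 9$.

The field $K$ has index $4$ in $\Q(\mu_{52})$, which has class number $3$ (see the tables in \cite{Was}). Since $X\neq0$, we get $\Cl(K)[3^\infty]\cong\Z/3$ and $H^2(G,\mu_3)\cong\F_3$. So the extensions $K'_\infty$ satisfy (H1) and (H2). For large $j$ the right side of \eqref{eq:Qi} is $2$, while $\lambda_{cs}=0$.
\end{remark}

\begin{remark}
Ozaki \cite{Oz04} proved that every finite $\Lambda$-module is the module $X$ of the cyclotomic $\Z_p$-extension of some totally real field. Applied to \eqref{eq:finite}, this shows that the entries $c(m,n)$ with $\min(m,n)\leq N$ do not determine $\lambda$ even among cyclotomic extensions, when the field varies. For the cyclotomic extension of a given field $K$, we do not know an effective bound, in terms of $K$ and $p$, for the first $m$ that attains the minimum in Theorem \ref{thm:X}.
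\end{remark}

\end{document}
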